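\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf Cox Regression under Arbitrary Adaptive Designs:}
\vspace{2pt}
\centerline{\large\bf Sharp Score Bounds, Consistency and Optimal Allocation}
\vspace{.5cm}

\begin{quotation}
\noindent{\it Abstract:}
Large sample theory for the Cox model under response dependent allocation has relied on the risk sets having a deterministic limit. We remove this assumption. For every rule of entry, allocation and censoring, and every baseline hazard, the squared self-normalized score of $p$ covariates after $n$ entries is at most of order $p\log n$, uniformly in calendar time. This order is attained, and an analogous upper bound holds for nonlinear relative risks. It follows that the maximum partial likelihood estimator is strongly consistent whenever the smallest eigenvalue of the information grows faster than $\log n$. The condition cannot be weakened even in a two-arm trial. We also determine, for fixed $p$ and up to logarithmic factors, the minimax regret of treatment allocation with delayed and censored survival outcomes. One rule attains it for all accrual rates and baseline hazards.
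\end{quotation}

\section{Introduction}

Inference in the model of Cox (1972, 1975) usually rests on the fact that the partial likelihood score is a martingale in survival time (Andersen and Gill, 1982). Trials, however, run in calendar time, and with staggered entry the score is not a martingale on that scale. Sellke and Siegmund (1983) overcame this by replacing the mean covariate of the risk set with its population value. Slud (1984), Gu and Lai (1991) and Bilias, Gu and Ying (1997) developed the resulting Gaussian approximations for independent subjects.

Luo, Xu and Ying (2013) allowed treatment assignments to depend on earlier outcomes. They assumed a fixed study period and non-random limits for the normalized risk set sums. The second assumption is a property of the design that has to be verified, and natural designs violate it. If, for example, the allocation ratio is changed after a significant interim result, then under the null hypothesis the limit is random. These authors also raised three further matters: long follow-up with general covariates, allocation driven by surrogate markers, and the effect of delayed outcomes on optimal allocation. Optimal allocation had been studied in parametric survival models by Zhang and Rosenberger (2007).

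For immediate responses there is a theory that needs no stability. Lai and Wei (1982) proved that least squares is strongly consistent under every adaptive design with bounded covariates in which the smallest eigenvalue of the information grows faster than $\log n$. Chen, Hu and Ying (1999) treated generalized linear models. The finite sample counterparts (Abbasi-Yadkori, P\'al and Szepesv\'ari, 2011; Faury et al., 2020) underlie modern allocation rules. These arguments use a martingale score and pay a price for each unknown parameter. The Cox model has no such score, and its nuisance parameter is infinite-dimensional.

Several recent papers consider sequential use of the partial likelihood. Ter Schure et al.\ (2024) obtained exact tests along survival time. Wu and Wager (2022) and Anderer, Bastani and Silberholz (working paper) studied allocation rules based on the Cox model. Closest to our work, Xu, Lu and Song (2026) state a confidence ellipsoid with radius of order $(p\log n)^{1/2}$ and a regret bound of order $p\sqrt n$ up to logarithms. They follow Sellke and Siegmund in comparing the score with a martingale centered at a fixed population mean. Their regret bound assumes bounded survival times and an information matrix that grows linearly in every direction. A general design provides neither a population mean nor such growth. Indeed, we give a design in which every martingale with a fixed centering is negligible compared with the score.

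This paper establishes the Lai--Wei theory for the Cox model. The main result is a finite sample bound for the score and the partial likelihood ratio, valid for all designs and at all calendar times. It shows that the unknown baseline hazard costs a single term of order $\log n$, and that this term is unavoidable. We deduce a sharp condition for consistency. We then show that the loss caused by delayed outcomes in optimal allocation is governed by the expected number of failures observed at each entry. The main device is to embed the observed failures in a family of independent Poisson processes. This restores maximal inequalities along survival time, which adaptive allocation otherwise destroys.

Section 2 describes the model and the embedding. Section 3 contains the results on the score, the estimator and optimal allocation, and Section 4 discusses their limits. The longer proofs are in the Appendix. Throughout, $C$ and $c$ denote positive absolute constants whose values may change, and $|\cdot|$ is the Euclidean norm.

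\section{Notation and model specification}

Let $(\F_t)_{t\ge0}$ be a complete right-continuous filtration in calendar time. Subjects enter at stopping times $\tau_1\le\tau_2\le\cdots$ with values in $[0,\infty]$, and $R(t)=\#\{i:\tau_i\le t\}$ is finite for each $t$. Subject $i$ has an $\F_{\tau_i}$-measurable covariate $Z_i$, which includes the treatment. The subject leaves observation, by failure or censoring, at a stopping time $\tau_i+\tilde T_i$.

We call time since entry the \emph{age}. By calendar time $t$, subject $i$ has been followed to age $X_i(t)=\tilde T_i\wedge(t-\tau_i)^+$. Put $Y_i(t,s)=\one\{0<s\le X_i(t)\}$. Let $N_i(t,ds)$ be the unit mass at $\tilde T_i$ if the subject has been seen to fail by time $t$, and zero otherwise. The model is C1 below, and C2 is its linear case.

\begin{itemize}
\item[C1] There are a function $f_0$ with $|f_0|\le B$ and a locally integrable hazard $\lambda_0$, with $\Lambda(s)=\int_0^s\lambda_0$, for which the following holds. With $w_i=\exp f_0(Z_i)$, the counting process $t\mapsto N_i(t,(0,\infty))$ has $(\F_t)$-compensator $w_i\Lambda(X_i(t))$. No two of these processes jump together.
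\item[C2] $Z_i\in\mathbb R^p$, $|Z_i|\le1$ and $f_0(z)=\beta_0'z$.
\end{itemize}
Nothing else is assumed about entry, allocation or censoring. The log partial likelihood at time $t$ is
\[
\ell_t(f)=\sum_i\int\Big\{f(Z_i)-\log\sum_kY_k(t,s)e^{f(Z_k)}\Big\}N_i(t,ds).
\]

\subsection{The score process and its centering}

Let $M_i(t,ds)=N_i(t,ds)-w_iY_i(t,s)\,d\Lambda(s)$, $N=\sum_iN_i$ and $M=\sum_iM_i$. We often omit $t$. For real numbers $x_i$, called \emph{marks}, define
\[
W(s)=\sum_iw_iY_i(s),\qquad m(s)=\frac{\sum_iw_iY_i(s)x_i}{W(s)},\qquad V(s)=\sum_iw_iY_i(s)\{x_i-m(s)\}^2,
\]
with $0/0=0$. The risk sets decrease with $s$, and hence so do $W$ and $V$. The score, the observed information and the compensated information are
\[
U_t[x]=\sum_i\int(x_i-m)\,dN_i,\qquad I_t[x]=\int\frac VW\,dN,\qquad Q_t[x]=\int V\,d\Lambda .
\]
When $x_i=g(Z_i)$ we write $U_t[g]$ and $I_t[g]$. These are the first derivative and minus the second derivative of $u\mapsto\ell_t(f_0+ug)$ at zero. Under C2 we write $\ell_t(\beta)$, and for $g(z)=v'z$ we have $U_t[g]=v'U_t$ and $I_t[g]=v'I_tv$. Here $U_t$ and $I_t$ are the usual score vector and information matrix at $\beta_0$.

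Call a family $g_i(s)$ \emph{predictable} if each process $t\mapsto g_i(t-\tau_i)\one\{t>\tau_i\}$ is predictable. For a bounded predictable family,
\[
\mathcal E_t(g)=\exp\sum_i\Big\{\int g_i\,dN_i-\int(e^{g_i}-1)w_iY_i\,d\Lambda\Big\}
\]
is a nonnegative local martingale starting at one (Andersen et al., 1993, Chapter II). Since $e^u-1-u\le2u^2$ for $|u|\le2$, the maximal inequality for nonnegative supermartingales gives, when $|g_i|\le2$,
\begin{equation}\label{exp}
\PP\Big\{\Big|\sum_i\int g_i\,dM_i\Big|>2\sum_i\int g_i^2w_iY_i\,d\Lambda+y\ \text{ for some }t\Big\}\le2e^{-y}.
\end{equation}

Because $\sum_iw_iY_i(x_i-m)=0$, we have for any function $h$ of age
\begin{equation}\label{split}
U_t[x]=\sum_i\int(x_i-h)\,dM_i-\int(m-h)\,dM .
\end{equation}
The classical method takes $h$ to be the limit of $m$ and discards the last term. In a general design, $m(s)$ depends on assignments made after some of the failures at age $s$ were seen. It may have no limit, and it may be correlated with $M$. We shall choose $h$ from the data, within a countable family, and bound the last term for all marks at once.

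\subsection{Blocks, layers and a Poisson embedding}

Consider only the first $n\ge2$ subjects and fix $0<\delta\le1/2$. Multiply the $w_i$ by $e^B$ and divide $\Lambda$ by $e^B$. This changes none of $M_i$, $U$, $I$ and $Q$, and makes $1\le w_i\le e^{2B}$. Put
\[
L=\lceil\log_2(ne^{2B})\rceil,\qquad J=L+\lceil\log_2\log(n/\delta)\rceil,\qquad\kappa=J+L+1+\log(1/\delta).
\]
Then $W\le2^L$ and $\kappa\le C\{\log n+B+\log(1/\delta)\}$. With $b_j=2^{j-L}$, divide the ages into the non-random \emph{blocks}
\[
A_0=\{s>0:\Lambda(s)\le b_0\},\qquad A_j=\{s:b_{j-1}<\Lambda(s)\le b_j\},\quad1\le j\le J,
\]
and let $A$ be their union. For $j\ge1$, let $W_j$, $m_j$ and $V_j$ be the right limits of $W$, $m$ and $V$ at the left end of $A_j$. Set $W_j=V_j=0$ if nobody is at risk in $A_j$. If $A_j$ is not empty then $\Lambda(A_{j-1})\ge b_j/4$. Hence
\begin{equation}\label{Qblocks}
\sum_{j=1}^Jb_jV_j\le4Q .
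\end{equation}

The \emph{level} of a number $y\ge1$ is $\lceil\log_2y\rceil$. If subject $i$ reaches age $s$, assign the pair $(i,s)$ to the \emph{layer} given by the level of $\sum_{k\le i}w_k\one\{\tilde T_k\ge s\}$. Subjects $k\le i$ entered no later than subject $i$, so this assignment is predictable. Let $N^l$, $M^l$ and $W^l$ be the parts of $N$, $M$ and $W$ that come from layer $l$, for $0\le l\le L$. Considering the largest index at risk in the layer shows that
\begin{equation}\label{layer}
W^l(t,s)\le2^l,\qquad\text{and}\qquad W^l(t,s)=0\ \text{ unless }\ W(t,s)>2^{l-1}.
\end{equation}

\begin{lemma}\label{poisson}
On an extension of the probability space there are independent Poisson processes $\Pi_0,\dots,\Pi_L$ on $A$, with intensities $2^l\,d\Lambda$, such that for each $t$ and each Borel set $E\subset A$,
\[
N^l(t,E)\le\Pi_l(E),\qquad M^l(t,E)=\E\{\Pi_l(E)-2^l\Lambda(E)\mid\F_t\}\quad\text{a.s.}
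\]
\end{lemma}

\begin{proof}
Given $\F_\infty$, let the $\Pi_l'$ be independent Poisson processes on $A$ with intensities $\{2^l-W^l(\infty,s)\}d\Lambda(s)$. Put $\Pi_l=N^l(\infty,\cdot)+\Pi_l'$. Take bounded functions $\varphi_l\ge0$ that vanish outside $A$, and let $g_i(s)=-\varphi_l(s)$ when $(i,s)$ is in layer $l$. Conditioning on $\F_\infty$ gives
\[
\E\exp\Big(-\sum_l\int\varphi_l\,d\Pi_l\Big)=\exp\Big\{-\sum_l2^l\int(1-e^{-\varphi_l})\,d\Lambda\Big\}\,\E\,\mathcal E_\infty(g).
\]
By \eqref{layer}, $\mathcal E_t(g)$ is bounded, so its mean is one. This identifies the joint law of the $\Pi_l$. The conditional mean of $\Pi_l(E)-2^l\Lambda(E)$ given $\F_\infty$ is $M^l(\infty,E)$, and $M^l(t,E)$ is a bounded martingale in $t$.
\end{proof}

The construction is a variant of the time change of Meyer (1971). As in the inequality of Cairoli (1970), conditional expectation then transfers maximal inequalities along age from the $\Pi_l$ to the observed processes.

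\section{Large sample theory}

We first bound the score, then turn to the estimator, and finally to the choice of design. Write $n_t=R(t)+2$.

\subsection{Bounds for the score process}

Let $\mathcal G$ be a class of measurable functions with values in $[-1,1]$. Let $e^{H(n)}$ be the least number of members of $\mathcal G$ needed to approximate every member within $1/n$ in the supremum norm.

\begin{theorem}\label{main}
Let $0<\delta<1$.

\noindent$(i)$ Suppose that C1 holds, and put $\gamma_t=H(2n_t)+\log n_t+B+\log(1/\delta)$. With probability at least $1-\delta$, for all $t\ge0$, $g\in\mathcal G$ and $u\ge0$,
\begin{align}
|U_t[g]|&\le C\big\{(\gamma_tI_t[g])^{1/2}+\gamma_t\big\},\label{score}\\
\ell_t(f_0+ug)-\ell_t(f_0)&\le C(1+u)\gamma_t-\frac{u^2I_t[g]}{4(1+u)}.\label{lik}
\end{align}

\noindent$(ii)$ Suppose that C1 and C2 hold, and put $\gamma_t=p\log n_t+|\beta_0|+\log(1/\delta)$. There is an absolute constant $C_0$ such that, with probability at least $1-\delta$, for all $t\ge0$ and $v\in\mathbb R^p$,
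\begin{align}
U_t'(I_t+\gamma_t\Id)^{-1}U_t&\le C_0\gamma_t,\label{self}\\
\ell_t(\beta_0+v)-\ell_t(\beta_0)&\le C_0(1+|v|)\gamma_t-\frac{v'I_tv}{4(1+|v|)}.\label{liklin}
\end{align}
\end{theorem}

\begin{remark}\rm
The bounds involve neither the baseline hazard nor the length of the study, and the age range is not truncated. Inverting \eqref{self} gives repeated confidence regions for $\beta_0$. A ridge term is needed in such bounds even in linear regression with $p>1$ (Chen et al., 2026). Part $(i)$ covers nonparametric Cox regression: if $0\in\mathcal G$ and $\hat f$ maximizes $\ell_t$ over $f_0+\mathcal G$, then $I_t[\hat f-f_0]\le C\gamma_t$.
\end{remark}

The proof uses two lemmas, both in the setting of Section 2.2 and both proved in the Appendix. The first holds simultaneously for all marks, including marks chosen after the data are seen.

\begin{lemma}\label{pooled}
There is an event $\Omega_0$, of probability at least $1-3\delta$, on which nobody is at risk outside $A$ and the following holds. For all $t$, all $x\in[-1,1]^n$, and all $h$ equal to a constant $h_j\in[-1,1]$ on each $A_j$,
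\begin{align}
|I_t[x]-Q_t[x]|&\le C\kappa+C(\kappa Q_t[x])^{1/2},\label{IQ}\\
\Big|\int(m-h)\,dM\Big|&\le C\kappa+C\kappa^{1/2}\Big\{Q_t[x]+\sum_{j=1}^Jb_jW_j(m_j-h_j)^2\Big\}^{1/2}.\label{mh}
\end{align}
In particular, $Q_t[x]\le2I_t[x]+C\kappa$ and $I_t[x]\le2Q_t[x]+C\kappa$.
\end{lemma}

\begin{lemma}\label{single}
If each $x_i\in[-1,1]$ is $\F_{\tau_i}$-measurable, then for $y>0$,
\[
\PP\big(\Omega_0\cap\{|U_t[x]|>C(I_t[x]+\kappa+y)\text{ for some }t\}\big)\le2e^{-y}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $n$ and use Lemmas \ref{pooled} and \ref{single} with $\delta_n=\delta/(5n)$ in place of $\delta$. Apply Lemma \ref{single} to the marks $\theta g(Z_i)$, where $\theta\in\{1/n,2/n,\dots,1\}$ and $g$ runs over a $1/n$-net of $\mathcal G$, with $y=H(n)+\log(n/\delta_n)$. Moving each mark by at most $2/n$ changes $U$ and $I$ by at most $4$. Thus, with probability at least $1-\delta/n$, the data of the first $n$ subjects satisfy
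\[
\theta|U_t[g]|\le C\{\theta^2I_t[g]+H(n)+\log n+B+\log(1/\delta)\}
\]
for all $t$, $g\in\mathcal G$ and $\theta\in(0,1]$. Take a union over $n=2,4,8,\dots$. At time $t$ use the smallest such $n\ge R(t)$, which is at most $2n_t$. Optimizing over $\theta$ gives \eqref{score}.

For \eqref{lik} we use a self-concordance argument as in Bach (2010) and Huang et al.\ (2013). Let $\varphi(u)=-\ell_t(f_0+ug)$. Its second and third derivatives are sums of second and third central moments of variables in $[-1,1]$. So $|\varphi'''|\le2\varphi''$ and $\varphi''(u)\ge e^{-2u}I_t[g]$. Integrating twice and using $r-1+e^{-r}\ge r^2/(2+r)$ for $r\ge0$, we get
\[
\ell_t(f_0+ug)-\ell_t(f_0)\le uU_t[g]-\frac{u^2I_t[g]}{2(1+u)}.
\]
By \eqref{score}, $uU_t[g]\le u^2I_t[g]/\{4(1+u)\}+C(1+u)\gamma_t$. This proves \eqref{lik}.

For $(ii)$ take $\mathcal G=\{z\mapsto v'z:|v|\le1\}$ on the unit ball, for which $H(n)\le p\log(3n)$. Then \eqref{lik} gives \eqref{liklin}, and \eqref{score} gives $v'U_t\le C\{\gamma_tv'(I_t+\gamma_t\Id)v\}^{1/2}$ for all $v$. The choice $v=(I_t+\gamma_t\Id)^{-1}U_t$ yields \eqref{self}.
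\end{proof}

If the design uses surrogate markers, the hazard given the observed past need not satisfy C1. Such information is known to invalidate standard adaptive tests (Bauer and Posch, 2004). Our bounds still hold at scheduled analyses.

\begin{corollary}\label{surrogate}
In place of the assumptions on $(\F_t)$, suppose there are $\sigma$-fields $\mathcal H_0\subset\mathcal H_1\subset\cdots$ such that $(\tau_i,Z_i,C_i)$ is $\mathcal H_{i-1}$-measurable, $T_i$ is $\mathcal H_i$-measurable with hazard $e^{f_0(Z_i)}\lambda_0$ given $\mathcal H_{i-1}$, and $\tilde T_i=T_i\wedge C_i$. Let $t_1,t_2,\dots$ be non-random. Then each part of Theorem \ref{main} holds simultaneously at all $t_k$, with $\delta/\{k(k+1)\}$ in place of $\delta$ in $\gamma_{t_k}$.
\end{corollary}

\begin{proof}
Fix $t$ and consider an artificial trial. If $\tau_i\le t$, subject $i$ enters it at time $i(t+1)$ and is censored at age $C_i\wedge(t-\tau_i)$. Otherwise the subject never enters. The $\sigma$-field $\mathcal H_{i-1}$ is revealed at time $i(t+1)$, and until time $(i+1)(t+1)$ the only new information is the follow-up of subject $i$. This trial satisfies C1, and its final data are those of the real trial at time $t$. Apply Theorem \ref{main} to it and take a union over $t=t_k$.
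\end{proof}

Here $\mathcal H_{i-1}$ may contain the entire life histories of all earlier subjects. No model for the markers is needed.

\subsection{Consistency of the maximum partial likelihood estimator}

Let $\hat\beta_t$ denote a maximizer of $\ell_t(\beta)$.

\begin{theorem}\label{consistency}
Suppose that C1 and C2 hold. On the event in Theorem \ref{main}$(ii)$, whenever $\lambda_{\min}(I_t)>16C_0\gamma_t$, the estimator $\hat\beta_t$ exists, is unique, and satisfies
\[
(\hat\beta_t-\beta_0)'I_t(\hat\beta_t-\beta_0)\le16C_0\gamma_t .
\]
Consequently, almost surely on the event $\{\lambda_{\min}(I_t)/\log n_t\to\infty\}$,
\[
|\hat\beta_t-\beta_0|=O\big(\{\log n_t/\lambda_{\min}(I_t)\}^{1/2}\big)\to0 .
\]
\end{theorem}

\begin{proof}
Changing $\beta_0$ to $\beta$ multiplies each normalized weight by a factor between $e^{-2|\beta-\beta_0|}$ and $e^{2|\beta-\beta_0|}$. The information at $\beta$ therefore lies between these multiples of $I_t$, and $\ell_t$ is strictly concave. By \eqref{liklin}, $\ell_t(\beta_0+v)<\ell_t(\beta_0)$ for $|v|=1$. Hence there is a unique maximizer, and it is within distance one of $\beta_0$. Inserting it in \eqref{liklin} gives the bound. For the last statement let $\delta\downarrow0$.
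\end{proof}

The proof shows that the eigenvalue condition may be checked at $\beta=0$, where the information is observable. The next result shows that Theorems \ref{main} and \ref{consistency} are sharp.

\begin{theorem}\label{sharp}
Let $\beta_0=0$ and $\lambda_0\equiv1$.

\noindent$(i)$ For every integer $K\ge1$ there is a two-arm design, with $Z_i\in\{0,1\}$ and non-random entry and censoring times, for which almost surely as $t\to\infty$,
\[
\frac{I_t}{\log n_t}\to\frac{9K}{16\log4},\qquad\liminf\hat\beta_t\ge\frac1{21\sqrt K},\qquad\liminf\frac{U_t^2}{I_t\log n_t}\ge\frac1{700}.
\]
For every non-random measurable $h$ with values in $[0,1]$, the martingale $\sum_i\int(Z_i-h)\,dM_i$ is almost surely $o(U_t)$.

\noindent$(ii)$ For every $p$ there is a design satisfying C2 for which, for each fixed $\delta$, almost surely
\[
\limsup_{t\to\infty}\frac{U_t'(I_t+\gamma_t\Id)^{-1}U_t}{p\log n_t}\ge c .
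\]
\end{theorem}

\begin{remark}\rm
Since $K$ is arbitrary, no condition $\liminf\lambda_{\min}(I_t)/\log n_t\ge\text{constant}$ ensures consistency. Part $(i)$ has no counterpart for immediate responses. There, under any allocation, the difference of two sample means is consistent as soon as both sample sizes diverge (Melfi and Page, 2000), and the law of the iterated logarithm applies in each arm. The log-rank statistic, in contrast, can grow like $(\log n)^{1/2}$ under the null hypothesis. Part $(ii)$ adapts the constructions of Lai and Wei (1982) and Lattimore (2023) for least squares.
\end{remark}

\subsection{Optimal allocation with delayed outcomes}

Suppose that $n\ge3$ patients arrive at times $\tau_i=i\eta$, where $\eta>0$ is arbitrary. Patient $i$ comes with a finite set $\mathcal Z_i$ of vectors in the unit ball of $\mathbb R^p$, one for each available treatment. A \emph{policy} selects $Z_i\in\mathcal Z_i$. Both $\mathcal Z_i$ and $Z_i$ may depend on the data observed so far and on external randomization.

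The failure time is $T_i=\inf\{s:e^{\beta_0'Z_i}\Lambda(s)\ge\varepsilon_i\}$, where $|\beta_0|\le1$ and $\varepsilon_i$ is standard exponential. The censoring time satisfies $\PP(C_i\ge s)=G(s)$. All the $\varepsilon_i$, the $C_i$ and the randomization are independent. The \emph{regret} of patient $i$ is
\[
\rho_i=\beta_0'Z_i-\min_{z\in\mathcal Z_i}\beta_0'z .
\]
The probability of surviving to any given age falls short of the best available by at most $\rho_i/e$.

Let $\mathcal R_n$ be the minimax value of $\E\sum_i\rho_i$. The supremum is over $\beta_0$ and the sets $\mathcal Z_i$, and the infimum is over all policies, including those that know $\Lambda$ and $G$. Define
\[
F(a)=\int_0^aGe^{-\Lambda}\,d\Lambda,\qquad D_m=\sum_{k=1}^mF(k\eta),\qquad\Psi_n=\max_{0\le m<n}(m+1)\min\{1,pD_m^{-1/2}\},
\]
with $D_0=0$. Thus $D_m$ is the expected number of failures observed, under the baseline hazard, when patient $m+1$ arrives.

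Put $d_n=p\log n$. Let $\bar Z_k$ be the mean of $Z_1,\dots,Z_k$, with $\bar Z_0=0$. Our policy follows the principle of optimism (Dani, Hayes and Kakade, 2008), applied to contrasts:
\begin{equation}\label{policy}
\begin{gathered}
\mathcal C_i=\Big\{\beta:|\beta|\le1,\ \ell_{\tau_i}(\beta)\ge\max_{|b|\le1}\ell_{\tau_i}(b)-12C_0d_n\Big\},\\
Z_i\in\arg\min_{z\in\mathcal Z_i}\ \min_{\beta\in\mathcal C_i}\beta'(z-\bar Z_{i-1}).
\end{gathered}
\end{equation}
It uses no knowledge of $\Lambda$ or $G$.

\begin{theorem}\label{allocation}
$(i)$ Under the policy \eqref{policy}, with probability at least $1-5/n$, for all $\epsilon>0$,
\[
\#\{i\le n:\rho_i>\epsilon\}\le Cd_n\min\{m:D_m\ge d_n/\epsilon^2\}.
\]
$(ii)$ The same policy satisfies
\[
\E\sum_{i=1}^n\rho_i\le Cd_n\sum_{0\le m\le n/d_n}\min\{1,(d_n/D_m)^{1/2}\}\le Cp(\log n)^{5/2}\,\Psi_n .
\]
$(iii)$ For all $\eta$, $\Lambda$ and $G$, $\mathcal R_n\ge c\,\Psi_n$.
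\end{theorem}

For fixed $p$, then, $\mathcal R_n$ equals $\Psi_n$ up to logarithmic factors. The two regimes distinguished by Luo, Xu and Ying (2013) are special cases.

\emph{Long follow-up.} Fix $\eta$, $\Lambda$ and $G$, with $F(\infty)>0$. Then $D_m\sim mF(\infty)$, and for all large $n$,
\[
c\,p\{n/F(\infty)\}^{1/2}\le\mathcal R_n\le C\,p\log n\,\{n/F(\infty)\}^{1/2}.
\]
The dependence on the dimension and on the event rate is sharp. No moment of the survival time is required.

\emph{High accrual.} Take $\eta=1/n$, no censoring and the Weibull baseline $\Lambda(s)=s^k$. Then $D_m\asymp m^{k+1}/n^k$ for $m\le n$. For fixed $p$ and up to logarithmic factors,
\[
\mathcal R_n\ \text{is of order}\ n^{1/2}\ \text{ if }k\le1,\qquad\text{and of order}\ n^{k/(k+1)}\ \text{ if }k>1 .
\]
With a constant or decreasing Weibull hazard, delay costs at most logarithmic factors, although a fixed fraction of the outcomes are still unknown when accrual ends. With an increasing Weibull hazard, every policy loses a power of $n$.

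\section{Discussion}

Under the Cox model, arbitrary adaptation inflates the squared standardized score to order $p\log n$ at worst, as it does for least squares. The baseline hazard is cheap because risk sets are nested in age. This is where we use the fact that covariates do not change after entry and that follow-up starts at age zero. Our argument does not cover general time-dependent covariates or left truncation.

Theorem \ref{main} is a bound, not a Gaussian approximation, and by Theorem \ref{sharp} Brownian boundaries cannot be valid for all designs. When the design is stable, the results of Luo, Xu and Ying (2013) give much narrower boundaries. We have not optimized the constants, and those produced by the proofs are too large for direct use in a trial. The best constants, and the exact dependence of $\mathcal R_n$ on $p$ under heavy delay, remain to be found.

\section*{Appendix}

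We repeatedly use a consequence of the analysis of variance. Let a set of subjects have weight, mean and sum of squares $(W,m,V)$, and let a nonempty subset have $(\tilde W,\tilde m,\tilde V)$. Then
\begin{equation}\label{anova}
\tilde W(\tilde m-m)^2\le(1-\tilde W/W)(V-\tilde V).
\end{equation}
Indeed, if the complement has mean $m^*$ and $\omega=1-\tilde W/W$, then $\tilde m-m=\omega(\tilde m-m^*)$ and $V-\tilde V\ge\omega\tilde W(\tilde m-m^*)^2$.

\subsection*{A1: Proof of Lemma \ref{pooled}}

Call $(j,l)$ a \emph{cell}, and put $\mu_{jl}=2^lb_j\ge2^l\Lambda(A_j)$. A \emph{staircase} is a set of cells in which $j<j'$ implies $l\ge l'$ for any two members $(j,l)$ and $(j',l')$. Define
\[
\Xi_{jl}(t)=\sup_s|M^l(t,A_j\cap(0,s])|,\qquad\psi_{jl}(u)=\max_{0\le\theta\le1}(\theta u-\mu_{jl}\theta^2).
\]
Each $\psi_{jl}$ is nonnegative, convex and increasing on $[0,\infty)$.

\medskip\noindent\emph{Step 1: the event $\Omega_0$.} Let $\Omega_0$ be the intersection of the following events. We show that each has probability at least $1-\delta$.
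\begin{itemize}
\item[(a)] $\Lambda(X_i(\infty))\le b_J$ for all $i\le n$.
\item[(b)] $\sum_{j,l}\{N^l(\infty,A_j)-2\mu_{jl}\}^+\le C\kappa$.
\item[(c)] $\sum_{(j,l)\in\Gamma}\psi_{jl}(\Xi_{jl}(t))\le4\kappa$ for all $t$ and all staircases $\Gamma$.
\end{itemize}

For (a), the process that equals $\exp\{w_i\Lambda(X_i(t))\}$ before subject $i$ fails, and zero afterwards, is a local martingale. As $w_i\ge1$, the maximal inequality gives $\PP\{\Lambda(X_i(\infty))>b_J\}\le e^{-b_J}\le\delta/n$.

For (b), a Poisson variable $P$ with mean at most $\mu$ has $\E e^P\le e^{(e-1)\mu}$. Hence
\[
\log\E\exp\{(P-2\mu)^+\}\le\min(2\mu,e^{-\mu/4}).
\]
For fixed $j$ the $\mu_{jl}$ are distinct powers of two, so these bounds have sum at most $C$ over $l$. The variables $\Pi_l(A_j)$ are independent and dominate $N^l(\infty,A_j)$. Markov's inequality now gives (b).

For (c), let $\Xi^*_{jl}$ be defined like $\Xi_{jl}$ with $\Pi_l-2^l\Lambda$ in place of $M^l$. These variables are independent. The compensated Poisson process is a martingale in age, and $e^{\pm\theta}-1\mp\theta\le\theta^2$ for $0\le\theta\le1$. Doob's inequality therefore gives $\PP(\Xi^*_{jl}\ge u)\le2e^{-\psi_{jl}(u)}$, and so $\E\exp\{\psi_{jl}(\Xi^*_{jl})/2\}\le3$.

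Every staircase lies in a monotone lattice path from $(0,L)$ to $(J,0)$. There are at most $2^{J+L}$ such paths, each with $J+L+1$ cells. Put
\[
\Phi(t)=\sum_{\text{paths }\Gamma}\exp\Big\{\frac12\sum_{(j,l)\in\Gamma}\psi_{jl}(\Xi_{jl}(t))\Big\},
\]
and define $\Phi^*$ in the same way from the $\Xi^*_{jl}$. Then $\E\Phi^*\le6^{J+L+1}$. The suprema over $s$ may be taken over a countable set, so Lemma \ref{poisson} gives $\Xi_{jl}(t)\le\E(\Xi_{jl}^*\mid\F_t)$. By Jensen's inequality, $\Phi(t)\le\E(\Phi^*\mid\F_t)$. Apply the maximal inequality to this martingale at rational $t$, and use the right continuity of $\Phi$. With probability at least $1-\delta$ we have $\Phi(t)\le6^{J+L+1}/\delta$ for all $t$, which implies (c).

\medskip\noindent\emph{Step 2: integrals against $M$.} The rest of the proof is pathwise on $\Omega_0$, at a fixed $t$. We sum by parts, as do Bilias, Gu and Ying (1997) and Luo, Xu and Ying (2013), but separately in each cell.

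Let $|f|\le2$, and suppose that within each block $f(s)$ depends on $s$ only through the risk set. For $j\ge1$, list the distinct nonempty risk sets that occur in $A_j$ in order of age. Denote the values of $W,m,V,f$ at the $k$th of them by $W_{(k)},m_{(k)},V_{(k)},f_{(k)}$, and put $f_{(0)}=0$. Let $\nu_{jl}$ be the sum of $|f_{(k)}-f_{(k-1)}|$ over those $k$ for which $W_{(k)}$ has level $l$. We claim that
\begin{equation}\label{general}
\Big|\int f\,dM\Big|\le C\kappa+C\Big(\kappa\sum_{j\ge1}\sum_l\mu_{jl}\nu_{jl}^2\Big)^{1/2}.
\end{equation}

Since $\sum_l\mu_{0l}\le2$, event (b) shows that $M$ has total variation at most $C\kappa$ on $A_0$. Call a cell \emph{crowded} if $N^l(A_j)>3\mu_{jl}$. On such a cell the total variation of $M^l$ is at most $N^l(A_j)+\mu_{jl}\le4\{N^l(A_j)-2\mu_{jl}\}$. By (b) again, crowded cells contribute at most $C\kappa$ to the integral.

In any other cell $\Xi_{jl}\le3\mu_{jl}$. Taking $\theta=\Xi_{jl}/(3\mu_{jl})$ gives $\Xi_{jl}^2\le5\mu_{jl}\psi_{jl}$, where $\psi_{jl}$ now stands for $\psi_{jl}(\Xi_{jl})$. Let $E_k$ be the final segment of $A_j$ that begins with the $k$th risk set. By \eqref{layer}, $M^l(E_k)=0$ if the level of $W_{(k)}$ is less than $l$. Hence
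\[
\Big|\int_{A_j}f\,dM^l\Big|=\Big|\sum_k(f_{(k)}-f_{(k-1)})M^l(E_k)\Big|\le2\,\Xi_{jl}\sum_{l'\ge l}\nu_{jl'} .
\]
Because $W$ decreases with age, $\Gamma=\{(j,l'):\nu_{jl'}\ne0\}$ is a staircase. Write $l=l'-r$, so that $\mu_{jl}=2^{-r}\mu_{jl'}$. The cells that are not crowded then contribute at most
\[
C\sum_{r\ge0}2^{-r/2}\sum_{(j,l')\in\Gamma,\ l'\ge r}\nu_{jl'}\,\mu_{jl'}^{1/2}\,\psi_{j,l'-r}^{1/2}.
\]
For each $r$ the cells $(j,l'-r)$ again form a staircase. The Cauchy--Schwarz inequality and (c) give \eqref{general}.

\medskip\noindent\emph{Step 3: proof of \eqref{mh}.} Take $f=m-h$. The term $k=1$ in block $j$ is $|m_j-h_j|$. It occurs at the level $l$ of $W_j$, for which $\mu_{jl}\le2b_jW_j$. Now consider the indices $k\ge2$ at a given level $l$. The numbers $1-W_{(k)}/W_{(k-1)}$ have sum at most $1+\log2\le2$ over these indices. By \eqref{anova} and the Cauchy--Schwarz inequality,
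\[
\Big(\sum|m_{(k)}-m_{(k-1)}|\Big)^2\le2^{2-l}\sum(V_{(k-1)}-V_{(k)}),
\]
where both sums run over the same indices. Summing over $l$ gives
\[
\sum_l\mu_{jl}\nu_{jl}^2\le4b_jW_j(m_j-h_j)^2+8b_jV_j .
\]
Now \eqref{mh} follows from \eqref{general} and \eqref{Qblocks}.

\medskip\noindent\emph{Step 4: proof of \eqref{IQ}.} Take $f=V/W\in[0,1]$, so that $\int f\,dM=I-Q$. Let $k_1$ be the first index at level $l$ in block $j$. Both $f_{(k_1)}$ and $f_{(k_1-1)}$ lie in $[0,\min(1,2^{1-l}V_j)]$. Since $V$ and $W$ are monotone, the remaining increments at this level have absolute sum at most $3\cdot2^{-l}V_{(k_1)}$. Moreover $V_{(k_1)}\le\min(2^l,V_j)$. Thus $\nu_{jl}\le5\min(1,2^{-l}V_j)$. Splitting the sum according to whether $2^l\le V_j$ gives $\sum_l\mu_{jl}\nu_{jl}^2\le100\,b_jV_j$. Apply \eqref{general} and \eqref{Qblocks} once more.\ \rule{0.5em}{0.5em}

\subsection*{A2: Proof of Lemma \ref{single}}

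We first define a countable family of centerings. A \emph{code} consists of a nonincreasing sequence $l_1,\dots,l_J$ in $\{0,\dots,L\}$ and integers $k_1,\dots,k_J$. It determines
\[
\epsilon_j=(2^{l_j}b_j)^{-1/2},\qquad h_0=0,\qquad h_j=\epsilon_j\big(k_j+\lfloor h_{j-1}/\epsilon_j\rfloor\big).
\]
Let $h=h_j$ on $A_j$ and $h=0$ outside $A$, and keep only the codes with $|h|\le1$. Give each code the weight $\pi=2^{-J-L}\prod_j(2^{-|k_j|}/3)$. The weights have sum at most one. By \eqref{exp}, outside an event of probability $2e^{-y}$, for all codes and all $t$,
\begin{equation}\label{coded}
\Big|\sum_i\int(x_i-h)\,dM_i\Big|\le2\sum_i\int(x_i-h)^2w_iY_i\,d\Lambda+\log(1/\pi)+y .
\end{equation}

Now work on $\Omega_0$, fix $t$, and choose a code from the data. If $W_j>0$, let $l_j$ be the level of $W_j$. The indices with $W_j=0$ form a final segment, and for them we set $l_j=0$ and $m_j=m_{j-1}$, with $m_0=0$. Obtain $h_j$ by rounding $m_j$ toward zero to a multiple of $\epsilon_j$. This determines the integers $k_j$, and
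\begin{equation}\label{round}
b_jW_j(m_j-h_j)^2\le1 .
\end{equation}

We have $|k_1|\le1/\epsilon_1\le\sqrt2$. For $j\ge2$ we have $\epsilon_{j-1}\le\sqrt2\,\epsilon_j$, and \eqref{anova} gives
\[
(m_j-m_{j-1})^2/\epsilon_j^2\le2b_jW_j(m_j-m_{j-1})^2\le4b_{j-1}V_{j-1}.
\]
Therefore
\[
|k_j|\le2+\sqrt2+|m_j-m_{j-1}|/\epsilon_j\le5+b_{j-1}V_{j-1}.
\]
By \eqref{Qblocks}, $\log(1/\pi)\le C(\kappa+Q)$.

For $s\in A_j$ with $j\ge1$, the risk set is contained in the first risk set of the block. Hence $\sum_iw_iY_i(s)(x_i-h_j)^2\le V_j+W_j(m_j-h_j)^2$. The block $A_0$ contributes at most $2^Lb_0=1$ to the integral on the right of \eqref{coded}. By \eqref{Qblocks} and \eqref{round}, that integral is at most $4Q+J+1$ in total.

The first term of \eqref{split} is thus at most $C(Q+\kappa)+y$ in absolute value. By \eqref{mh} and \eqref{round}, the second is at most $C(Q+\kappa)$. Finally, $Q\le2I+C\kappa$.\ \rule{0.5em}{0.5em}

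\subsection*{A3: Proof of Theorem \ref{sharp}}

Since $\beta_0=0$, we may take the failure times $T_i$ to be independent standard exponentials that do not depend on the design. Put $\sgn0=1$. We need one elementary bound. Let $S$ be a sum of independent centered variables bounded by one, with total variance $\sigma^2\ge1/2$. Then $\E S^4\le\sigma^2+3\sigma^4\le5\sigma^4$, so $\E|S|\ge\sigma/\sqrt5$ by H\"older's inequality. For a constant $a$, $\E|a+S|\ge\max(|a|,\E|S|-|a|)$. Hence
\begin{equation}\label{abs}
\E|a+S|\ge\sigma/\sqrt{20},\qquad\mathrm{var}\,|a+S|\le\sigma^2 .
\end{equation}

\medskip\noindent\emph{Part $(i)$.} Put $q_j=K4^j$, $a_j=4^{-j}$ and $E_j=(a_{j+1},a_j]$. Stage $j=1,2,\dots$ enrolls two cohorts, whose members are censored at age $a_j$. The first enters at time $2j$ and brings the total enrollment to $q_j$ in each arm. The second enters at time $2j+1$ and has $2q_j$ members. They all receive $Z=0$ if $S_j\ge0$, and $Z=1$ otherwise, where
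\[
S_j=\sum_{i\le2q_j}\xi_{ij},\qquad\xi_{ij}=M_i(\infty,E_j).
\]
The sum $S_j$ is known by time $2j+1$, and the design is feasible because $3q_{j-1}<q_j$. The proportion of ones among the first $4q_j$ subjects is $\pi_j=\frac12-\frac14\sgn S_j$.

Let $2k+3/2\le t<2k+7/2$. Then $\log n_t=k\log4+O(1)$, and the data at ages in $E_1,\dots,E_k$ are complete. The limits below hold almost surely as $k\to\infty$, uniformly in such $t$. The total follow-up time is at most $4K(k+1)$. Apply \eqref{exp} to a small constant multiple of $g$ and use the Borel--Cantelli lemma. For any predictable family with $|g_i|\le1$, which may depend on $k$, this gives
\begin{equation}\label{small}
\sum_i\int g_i\,dM_i=o(k).
\end{equation}

Let $\zeta_j=\#\{i\le4q_j:T_i\le a_j\}$. This is binomial with mean at most $4K$, so $\sup_j\E\zeta_j^2<\infty$. Consequently $\zeta_k=o(k)$ and $\sum_j(1+\zeta_j)^2/q_j<\infty$. At most $\zeta_{k+1}$ failures occur at ages up to $a_{k+1}$.

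On $E_j$ the risk set has lost at most $\zeta_j$ of its $4q_j$ members. For the marks $Z_i$ we therefore have $|m-\pi_j|\le\zeta_j/(4q_j)$ on $E_j$, and $\int_{E_j}W\,ds$ lies between $3K-\zeta_ja_j$ and $3K$. By \eqref{small}, the number of failures is $3Kk+o(k)$. As $\pi_j(1-\pi_j)=3/16$, it follows that $I_t=9Kk/16+o(k)$. Replacing $m$ by $\pi_j$ in the score, we also obtain
\[
U_t=\sum_{j\le k}\Big\{\frac{|S_j|}4+\sum_{i\le2q_j}\big(Z_i-\tfrac12\big)\xi_{ij}+\sum_{2q_j<i\le4q_j}(Z_i-\pi_j)\xi_{ij}\Big\}+o(k).
\]
The two inner sums have predictable coefficients, because $\pi_j$ is known when the second cohort of stage $j$ enters. By \eqref{small}, $U_t=\frac14\sum_{j\le k}|S_j|+o(k)$.

For $j\ge2$, condition on the failure times of stages before $j$. Then $S_j$ is a constant plus a sum of $q_j$ independent centered terms bounded by one. Their total variance is $q_j(e^{-a_{j+1}}-e^{-a_j})\in[K/2,K]$. By \eqref{abs} and the strong law for martingale differences, $\liminf k^{-1}\sum_{j\le k}|S_j|\ge\sqrt K/7$. Thus $\liminf U_t/k\ge\sqrt K/28$.

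This gives the bound on $U_t^2/(I_t\log n_t)$ and, with \eqref{small}, the statement about $h$. At every $\beta$ the information is at most a quarter of the number of failures. Any maximizer in $[-\infty,\infty]$ therefore satisfies $\hat\beta_t\ge4U_t/\{3Kk+o(k)\}$, which gives the remaining bound.

\medskip\noindent\emph{Part $(ii)$.} For $p$ below any absolute constant, use part $(i)$ with $K=1$ in the first coordinate. So let $p$ be large, put $q=\lfloor p/2\rfloor$, and let $e_1,\dots,e_p$ be the standard basis.

At time $2j$, for each $r\le q$, enroll $p16^j$ subjects with covariate $(e_{2r-1}+\alpha_{rj}e_{2r})/2$, and censor them at age one. Let $S_{rj}$ be the sum of their values $M_i(\infty,(0,1])$. Here
\[
\alpha_{r1}=0,\qquad\alpha_{r,j+1}=\alpha_{rj}-4^{-j}\sgn S_{rj}.
\]
At $t=2k+3/2$ take $v=\sum_r(e_{2r}-\alpha_{r,k+1}e_{2r-1})$, so that $|v|^2\le p$. In cohort $(r,j)$ the mark is
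\[
x_i=v'Z_i=\tfrac12\sum_{j'=j}^k4^{-j'}\sgn S_{rj'} .
\]
It has the sign of $S_{rj}$ and lies between $4^{-j}/3$ and $2\cdot4^{-j}/3$ in absolute value. Hence $Q_t[x]\le\sum_ix_i^2\le p^2k$. The $S_{rj}$ are independent, so \eqref{abs} and the strong law give, for all large $k$,
\[
\sum_ix_iM_i(t,(0,1])\ge\tfrac13\sum_{r\le q,\ j\le k}4^{-j}|S_{rj}|\ge c\,p^{3/2}k .
\]

Apply Lemma \ref{pooled} with $n=R(t)$, $\delta=1/n$ and $h=0$. By the Borel--Cantelli lemma its conclusions hold for all large $k$, with $\kappa\le Ck$. Only blocks with $b_j\le1$ have anyone at risk, so $\sum_jb_jW_jm_j^2\le2\sum_ix_i^2$. Thus $|\int m\,dM|\le Cpk$ and $v'I_tv\le Cp^2k$. By \eqref{split}, $v'U_t\ge c\,p^{3/2}k$ if $p$ is large enough. Since $\gamma_t\le Cpk$ for large $k$,
\[
U_t'(I_t+\gamma_t\Id)^{-1}U_t\ge\frac{(v'U_t)^2}{v'I_tv+\gamma_t|v|^2}\ge c\,pk .
\]
As $\log n_t\sim k\log16$, the proof is complete.\ \rule{0.5em}{0.5em}

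\subsection*{A4: Proof of Theorem \ref{allocation}}

Here $w_i$ and $\Lambda$ are on their original scale. Let $S=\{s:\Lambda(s)\le1\}$ and $s_1=\sup S$. For $e^{-1}\le w\le e$ and all $a$,
\begin{equation}\label{compare}
c\int_{S\cap(0,a]}G\,d\Lambda\le\int_0^aG\,we^{-w\Lambda}\,d\Lambda\le C\int_{S\cap(0,a]}G\,d\Lambda .
\end{equation}
Indeed, $we^{-w\Lambda}$ is bounded above and below on $S$, and the ages beyond $s_1$ contribute at most $G(s_1)\le\int_SG\,d\Lambda$. In particular, all three integrals are comparable to $F(a)$.

\medskip\noindent\emph{Step 1: the confidence sets.} Work on the events of Theorem \ref{main}$(ii)$ and Lemma \ref{pooled}, both with $\delta=1/n$. Then $\gamma_t\le4d_n$. By \eqref{liklin}, $\beta_0\in\mathcal C_i$, and $v'I_{\tau_i}v\le Cd_n$ whenever $\beta_0+v\in\mathcal C_i$. Let $\beta_0+v_i$ attain the inner minimum in \eqref{policy} at $z=Z_i$. Then $|v_i|\le2$. Lemma \ref{pooled} and the definition of the policy give
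\begin{equation}\label{optimism}
Q_{\tau_i}[v_i'Z/2]\le Cd_n,\qquad\rho_i\le|v_i'(Z_i-\bar Z_{i-1})| .
\end{equation}

\medskip\noindent\emph{Step 2: information from partial follow-up.} Put $\Sigma_k=\sum_{j\le k}(Z_j-\bar Z_k)(Z_j-\bar Z_k)'$ and $c_1=(1-e^{-1})e^{-e}$. For $s\in S$ define
\[
\Theta(s)=\sup_{0\le k\le n,\ |u|\le1,\ |\alpha|\le1}\ \sum_{j\le k}\tfrac14(u'Z_j-\alpha)^2\big(c_1G(s)-\one\{\tilde T_j\ge s\}\big)\ \ge0 .
\]
Given the randomization and $(\varepsilon_i,C_i)$ for $i<j$, the vector $Z_j$ is known and the event $\{\tilde T_j\ge s\}$ has probability at least $e^{-e}G(s)$. Also $1-e^{-y}\ge(1-e^{-1})y$ on $[0,1]$. So for fixed $(k,u,\alpha)$ the exponential of the sum has mean at most one. Using $1/n$-nets for $u$ and $\alpha$, we get $\E e^{\Theta(s)}\le e^2(n+1)(3n)^{p+1}$. Since $\Lambda(S)\le1$, the inequalities of Jensen and Markov show that $\int_S\Theta\,d\Lambda\le Cd_n$ with probability at least $1-1/n$. We work on this event as well.

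Let $1\le m<i$. For $j\le i-m$ and $s\le m\eta$ we have $Y_j(\tau_i,s)=\one\{\tilde T_j\ge s\}$. For the marks $u'Z_j$ with $|u|\le1$, and $s\in S\cap(0,m\eta]$, it follows that
\[
V(s)\ge e^{-1}\{c_1G(s)\,u'\Sigma_{i-m}u-4\Theta(s)\}.
\]
Integrate this with $u=v_i/2$, and use \eqref{compare} and \eqref{optimism}. With $\Sigma_k^+=\Id+\Sigma_k$, and since $F\le1$, we obtain
\begin{equation}\label{lag}
v_i'\Sigma^+_{i-m}v_i\le Cd_n/F(m\eta)\qquad\text{for all }1\le m<i\le n .
\end{equation}

\medskip\noindent\emph{Step 3: counting.} We use the determinant argument of Abbasi-Yadkori et al.\ (2011). For versions with delay see Howson, Pike-Burke and Filippi (2023), and for counting large errors see Russo and Van Roy (2013).

Let $\phi_k=\log\det\Sigma_k^+$. This is nondecreasing, and $\phi_n\le Cd_n$. Put $y_i=Z_i-\bar Z_{i-1}$. Since $\Sigma^+_i=\Sigma^+_{i-1}+(1-1/i)y_iy_i'$ and $|y_i|\le2$,
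\[
y_i'(\Sigma^+_{i-1})^{-1}y_i\le C(\phi_i-\phi_{i-1}),\qquad i\ge2 .
\]
Fix $m\ge1$. At most $m+m\phi_n$ indices $i$ have $i\le m$ or $\phi_{i-1}-\phi_{i-m}>1$. For every other $i$ we have $\Sigma^+_{i-1}\preceq e\,\Sigma^+_{i-m}$, so \eqref{optimism} and \eqref{lag} give $\rho_i^2\le Cd_n(\phi_i-\phi_{i-1})/F(m\eta)$. Therefore
\[
\#\{i:\rho_i>\epsilon\}\le Cd_n\Big\{m+\frac{d_n}{\epsilon^2F(m\eta)}\Big\}.
\]
As $mF(m\eta)\ge D_m$, choosing the least $m$ with $D_m\ge d_n/\epsilon^2$ proves $(i)$.

That least $m$ equals $\#\{m\ge0:D_m<d_n/\epsilon^2\}$. The number of patients is also at most $n$, so
\[
\#\{i:\rho_i>\epsilon\}\le Cd_n\,\#\{0\le m\le n/d_n:D_m<d_n/\epsilon^2\}.
\]
Integrating over $0<\epsilon<2$ gives the first inequality in $(ii)$, since the exceptional event adds at most $10$ to the expectation. The second inequality follows from $\min\{1,(d_n/D_m)^{1/2}\}\le(\log n)^{1/2}\Psi_n/(m+1)$ for $m<n$.

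\medskip\noindent\emph{Step 4: the lower bound.} We use the hypercube argument of Assouad, which is standard for linear bandits. Fix $0\le m<n$ and $0<\epsilon\le1$. Let every $\mathcal Z_i$ be $\{\pm p^{-1/2}\}^p$, and let $\beta_0=\epsilon p^{-1/2}\sigma$ with $\sigma\in\{\pm1\}^p$. Then $\rho_i$ equals $2\epsilon/p$ times the number of coordinates in which $Z_i$ and $\sigma$ have the same sign.

Changing one coordinate of $\sigma$ changes the log hazard of each patient by $\omega_i=\pm2\epsilon/p$. By the likelihood formula for counting processes (Andersen et al., 1993, Chapter II), the Kullback--Leibler divergence between the two laws of the data up to time $\tau_{m+1}$ is
\[
\E\sum_{i\le m}(e^{\omega_i}-1-\omega_i)\,w_i\Lambda(X_i(\tau_{m+1}))\le C(\epsilon/p)^2D_m .
\]
Here we used \eqref{compare} to bound the expected number of failures. Take $\epsilon=c\min\{1,pD_m^{-1/2}\}$ with $c$ small. By Pinsker's inequality, the two laws are within $1/2$ in total variation. Averaged over $\sigma$, each coordinate of each of $Z_1,\dots,Z_{m+1}$ therefore has the wrong sign with probability at least $1/4$. The average regret is at least $(m+1)\epsilon/2$, and maximizing over $m$ proves $(iii)$.\ \rule{0.5em}{0.5em}

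\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Abbasi-Yadkori, Y., P\'al, D. and Szepesv\'ari, C. (2011). Improved algorithms for linear stochastic bandits. \emph{Adv. Neural Inf. Process. Syst.}, \textbf{24}.
\item Anderer, A., Bastani, H. and Silberholz, J. Online learning with survival data. Working paper.
\item Andersen, P. K., Borgan, \O., Gill, R. D. and Keiding, N. (1993). \emph{Statistical Models Based on Counting Processes}. Springer, New York.
\item Andersen, P. K. and Gill, R. D. (1982). Cox's regression model for counting processes: a large sample study. \emph{Ann. Statist.}, \textbf{10}, 1100--1120.
\item Bach, F. (2010). Self-concordant analysis for logistic regression. \emph{Electron. J. Statist.}, \textbf{4}, 384--414.
\item Bauer, P. and Posch, M. (2004). Letter to the editor. \emph{Statist. Med.}, \textbf{23}, 1333--1334.
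\item Bilias, Y., Gu, M. and Ying, Z. (1997). Towards a general asymptotic theory for Cox model with staggered entry. \emph{Ann. Statist.}, \textbf{25}, 662--682.
\item Cairoli, R. (1970). Une in\'egalit\'e pour martingales \`a indices multiples et ses applications. \emph{S\'eminaire de Probabilit\'es IV}, 1--27.
\item Chen, F., Qian, J., Rakhlin, A. and Zhivotovskiy, N. (2026). Self-normalized martingales and uniform regret bounds for linear regression. arXiv:2605.01628.
\item Chen, K., Hu, I. and Ying, Z. (1999). Strong consistency of maximum quasi-likelihood estimators in generalized linear models with fixed and adaptive designs. \emph{Ann. Statist.}, \textbf{27}, 1155--1163.
\item Cox, D. R. (1972). Regression models and life-tables. \emph{J. R. Statist. Soc. B}, \textbf{34}, 187--220.
\item Cox, D. R. (1975). Partial likelihood. \emph{Biometrika}, \textbf{62}, 269--276.
\item Dani, V., Hayes, T. P. and Kakade, S. M. (2008). Stochastic linear optimization under bandit feedback. \emph{Proc. COLT}.
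\item Faury, L., Abeille, M., Calauz\`enes, C. and Fercoq, O. (2020). Improved optimistic algorithms for logistic bandits. \emph{Proc. ICML}.
\item Gu, M. G. and Lai, T. L. (1991). Weak convergence of time-sequential censored rank statistics with applications to sequential testing in clinical trials. \emph{Ann. Statist.}, \textbf{19}, 1403--1433.
\item Howson, B., Pike-Burke, C. and Filippi, S. (2023). Delayed feedback in generalised linear bandits revisited. \emph{Proc. AISTATS}.
\item Huang, J., Sun, T., Ying, Z., Yu, Y. and Zhang, C.-H. (2013). Oracle inequalities for the lasso in the Cox model. \emph{Ann. Statist.}, \textbf{41}, 1142--1165.
\item Lai, T. L. and Wei, C. Z. (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. \emph{Ann. Statist.}, \textbf{10}, 154--166.
\item Lattimore, T. (2023). A lower bound for linear and kernel regression with adaptive covariates. \emph{Proc. COLT}.
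\item Luo, X., Xu, G. and Ying, Z. (2013). Sequential analysis of the Cox model under response dependent allocation. \emph{Statist. Sinica}, \textbf{23}, 1761--1774. arXiv:1106.2790.
\item Melfi, V. F. and Page, C. (2000). Estimation after adaptive allocation. \emph{J. Statist. Plann. Inference}, \textbf{87}, 353--363.
\item Meyer, P.-A. (1971). D\'emonstration simplifi\'ee d'un th\'eor\`eme de Knight. \emph{S\'eminaire de Probabilit\'es V}, 191--195.
\item Russo, D. and Van Roy, B. (2013). Eluder dimension and the sample complexity of optimistic exploration. \emph{Adv. Neural Inf. Process. Syst.}, \textbf{26}.
\item Sellke, T. and Siegmund, D. (1983). Sequential analysis of the proportional hazards model. \emph{Biometrika}, \textbf{70}, 315--326.
\item Slud, E. V. (1984). Sequential linear rank tests for two-sample censored survival data. \emph{Ann. Statist.}, \textbf{12}, 551--571.
\item ter Schure, J., P\'erez-Ortiz, M. F., Ly, A. and Gr\"unwald, P. D. (2024). The anytime-valid logrank test: error control under continuous monitoring with unlimited horizon. \emph{New Engl. J. Statist. Data Sci.}, \textbf{2}, 190--214.
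\item Wu, H. and Wager, S. (2022). Partial likelihood Thompson sampling. arXiv:2203.00820.
\item Xu, Y., Lu, W. and Song, R. (2026). Online survival analysis: a bandit approach under Cox PH model. arXiv:2604.20296.
\item Zhang, L. and Rosenberger, W. F. (2007). Response-adaptive randomization for survival trials: the parametric approach. \emph{Appl. Statist.}, \textbf{56}, 153--165.
\end{list}}

\end{document}
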